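\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.95cm,right=2.95cm,top=2.8cm,bottom=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\arc}[1]{\stackrel{\mbox{\large$\frown$}}{#1}}
\newcommand{\Aw}{$(\widetilde{\mathrm{A3}})$}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[The non-convex planar Least Gradient Problem: a short proof]
{A short proof of existence and uniqueness for the non-convex planar Least Gradient Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

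\begin{abstract}
We consider the least gradient problem in a bounded, simply connected Lipschitz domain of the plane, with a continuous boundary datum of bounded variation. Dweik, Rybka and Sabra found geometric conditions under which it has exactly one solution attaining the datum as a trace. We give a short proof of their theorem, both in the convex case and in its most general non-convex form. The solution is given by an explicit formula, and a single Lipschitz function shows that it is minimal, continuous and unique. Neither the domain nor the datum is approximated.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain and let $g\in C(\partial\Omega)\cap BV(\partial\Omega)$. This paper is about the least gradient problem
\begin{equation}\label{LGP}
\min\bigg\{\int_\Omega|Du|\,:\,u\in BV(\Omega),\ u|_{\partial\Omega}=g\bigg\},
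\end{equation}
in which the boundary condition is imposed on the trace of $u$. Rotating $Du$ by a right angle turns \eqref{LGP} into Beckmann's minimal flow problem, see \cite{grs,DG23}. In this way \eqref{LGP} is linked to the optimal transportation of $f^+$ to $f^-$, where $f=\partial_\tau g$ is the tangential derivative of the datum, see \cite{DS}.

Sternberg, Williams and Ziemer \cite{swz} proved that \eqref{LGP} is uniquely solvable when $\Omega$ is strictly convex. Without strict convexity, a solution may fail to exist. Sufficient conditions were given in \cite{rs1,rs2} for convex polygons and in \cite{DG22} for annuli. Dweik, Rybka and Sabra \cite{drs} then treated general convex domains, as well as a class of non-convex ones. They pair the arcs on which $g$ increases with those on which it decreases, and this defines a map $T$ carrying $f^+$ to $f^-$. They require that the segments $]x,Tx[$ lie in $\Omega$ and that certain inequalities between lengths hold. Their main result is that \eqref{LGP} then has a unique solution. It is proved under conditions (H1)--(H3) for convex domains \cite[Theorem 3.18]{drs}, and in three stages of increasing generality for non-convex ones \cite[Theorems 4.5, 4.10, 4.15]{drs}. The last stage assumes conditions (A1), (A2) and \Aw. (We use the numbering of the arXiv version.)

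The proof in \cite{drs}, which is the only one we know of, starts from an unknown optimal plan and identifies it with $T$. This is done first for strictly convex domains and finitely many arcs. The general case is reached through five approximations of the domain or of the datum. The return to \eqref{LGP} uses the equivalence with Beckmann's problem and the representation of minimal flows by optimal plans.

Here we start from $T$ and write the solution down. Each segment $[x,Tx]$ cuts a piece $H_x$ off $\overline\Omega$, and
\[
u=\mathrm{const}+\int\one_{H_x}\dd f^+(x).
\]
The inequalities between lengths imply that $T$ is cyclically monotone, so Rockafellar's formula gives a $1$-Lipschitz function $\phi$ with $\phi(x)-\phi(Tx)=|x-Tx|$. One integration by parts against $\phi$ shows that $u$ is a minimizer. The same integration by parts shows that almost every superlevel set of any minimizer is bounded in $\Omega$ by finitely many segments along which $\phi$ has slope one. Such segments cannot cross, and this yields uniqueness.

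The outcome is Theorem \ref{th-general}. It gives the results quoted above, see Theorems \ref{th-convex} and \ref{th-nonconvex}, together with the continuity of the solution \cite[Theorem 4.17]{drs}. The regularity condition (S) on $\partial\Omega$ and the assumption $g\in W^{1,1}(\partial\Omega)$, which appear in several statements of \cite{drs}, are not needed. We quote only the trace theorem, the coarea formula and the fact that a chord cuts a Jordan domain in two.

Let us say where the ingredients come from. The admissibility conditions and the map $T$ are those of \cite{drs}, where the connection of (H3) with cyclical monotonicity is pointed out. Our formula for $u$ is a primitive of the usual flow associated with a transport map \cite[Chapter 4]{San}. Lemmas \ref{l-cross} and \ref{l-rock} are classical, see \cite{Roc} and \cite[Chapters 1 and 3]{San}. G\'orny \cite{G21} showed that, in convex domains, the rotated gradient of a Kantorovich potential solves the problem dual to \eqref{LGP}. The use of superlevel sets goes back to \cite{BGG,swz}. The two envelopes in Lemma \ref{l-level} are the extremal Lipschitz extensions \cite{McS}, which serve in \cite{EGa} to describe the transport set. Two solutions are also compared at two different levels in \cite{G18}, for convex domains and by means of the regularity of minimal boundaries. For the general theory of \eqref{LGP} we refer to \cite{goma}.

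The paper is arranged as follows. Section \ref{s-prelim} contains the classical facts and three short lemmas. In Section \ref{s-general} we prove Theorem \ref{th-general}. We apply it to convex domains in Section \ref{s-convex} and to non-convex ones in Section \ref{s-nonconvex}. In Subsection \ref{s-converse}, which is used nowhere else, the same tools give the converse statement for convex domains \cite[Theorem 3.22]{drs}.

\medskip
\paragraph{\bf Notation}
The Jordan curve $\partial\Omega$ is oriented counterclockwise, with unit tangent $\tau$ and outer normal $\nu$. Order and monotonicity on an arc refer to this orientation, and $\arc{x\,y}$ is the open arc running from $x$ to $y$. We write $[x,y]$ and $]x,y[$ for closed and open segments. A \emph{chord} is a segment $[x,y]$ with distinct endpoints on $\partial\Omega$ and $]x,y[\,\subset\Omega$. The set of $1$-Lipschitz functions on $\R^2$ is $\Lip_1$. In sums over a cycle, indices are taken modulo its length.

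\section{Preliminaries on BV functions and Kantorovich potentials}\label{s-prelim}

For $h\in BV(\partial\Omega)$, the measure $\partial_\tau h$ is defined by $\int\psi\dd(\partial_\tau h)=-\int_{\partial\Omega}h\,\partial_\tau\psi\dd\cH^1$ for all Lipschitz $\psi$. Throughout the paper $\Omega$ and $g$ are as in \eqref{LGP} and $f=f^+-f^-=\partial_\tau g$. Since $g$ is continuous, $f^\pm$ have no atoms and $f(\arc{p\,q})=g(q)-g(p)$. We shall use three textbook facts.

\smallskip
(F1) \cite[Section 5.3]{EG}. Every $w\in BV(\Omega)$ has a trace $h\in L^1(\partial\Omega)$. It is characterized by $r^{-2}\int_{\Omega\cap B(x,r)}|w-h(x)|\to0$ as $r\to0$, for $\cH^1$-a.e.\ $x\in\partial\Omega$, and
\[
\int_\Omega w\operatorname{div}\xi+\int_\Omega\xi\cdot\mathrm dDw=\int_{\partial\Omega}h\,\xi\cdot\nu\dd\cH^1\qquad\text{for all }\xi\in C^1(\R^2,\R^2).
\]
In particular, if $h=0$, then the extension of $w$ by zero has gradient $Dw$ in the whole plane.

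\smallskip
(F2) \cite[Section 5.5]{EG}, \cite[2.10.13]{Fed}. For $w\in BV(\Omega)$ and a Borel set $Z\subset\partial\Omega$,
\[
|Dw|(\Omega)=\int_\R|D\one_{\{w>t\}}|(\Omega)\dd t,\qquad |f|(Z)=\int_\R\#\big(Z\cap g^{-1}(t)\big)\dd t.
\]

(F3) \cite[Chapter V]{New}. A chord $[x,y]$ divides $\Omega$ into two Jordan domains, bounded by $[x,y]\,\cup\arc{x\,y}$ and by $[x,y]\,\cup\arc{y\,x}$. Let $H_{xy}$ be the closure of the first one. Then $\one_{H_{xy}}$ is locally constant on $\overline\Omega\setminus[x,y]$. Hence $|D\one_{H_{xy}}|(\Omega)\le|x-y|$, and every segment in $\overline\Omega$ joining $\arc{x\,y}$ to $\arc{y\,x}$ meets $[x,y]$.

\begin{definition}
Given $\phi\in\Lip_1$, we call a segment $[a,b]$ \emph{tight} if $|\phi(a)-\phi(b)|=|a-b|$. We allow $a=b$.
\end{definition}

Subsegments of a tight segment are tight. Moreover, tight segments do not cross.

\begin{lemma}\label{l-cross}
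If $p\in\,]a,b[$, where $a\ne b$ and $[a,b]$ is tight, then every tight segment containing $p$ lies on the line through $a$ and $b$. In particular, two distinct tight chords do not meet in $\Omega$.
\end{lemma}

\begin{proof}
Let $[p,q]$ be tight. Changing the sign of $\phi$ and exchanging $a$ and $b$ if necessary, we may assume that $\phi(a)>\phi(p)\ge\phi(q)$. Then $|a-p|+|p-q|=\phi(a)-\phi(q)\le|a-q|$, so $a,p,q$ are collinear. The second claim follows because a line contains only one chord through a given point of $\Omega$.
\end{proof}

\begin{definition}
A map $T:A\to\R^2$, where $A\subset\R^2$, is \emph{cyclically monotone} if
\begin{equation}\label{cm}
\sum_{k=1}^m|x_k-Tx_k|\le\sum_{k=1}^m|x_k-Tx_{k+1}|\qquad\text{for all }m\ge1\text{ and }x_1,\dots,x_m\in A.
\end{equation}
\end{definition}

It is enough to check \eqref{cm} for distinct points, since a cycle with a repeated point splits into two shorter cycles.

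\begin{lemma}\label{l-rock}
If $T:A\to\R^2$ is cyclically monotone, then there is $\phi\in\Lip_1$ such that $\phi(x)-\phi(Tx)=|x-Tx|$ for all $x\in A$.
\end{lemma}

\begin{proof}
We may assume that $A\ne\emptyset$. Fix $x_0\in A$ and set
\[
\phi(z)=\inf\bigg\{\sum_{k=0}^m\big(|x_{k+1}-Tx_k|-|x_k-Tx_k|\big)\,:\,m\ge0,\ x_1,\dots,x_m\in A,\ x_{m+1}=z\bigg\}.
\]
This is an infimum of $1$-Lipschitz functions of $z$, and $\phi(x_0)\ge0$ by \eqref{cm} for the reversed cycle. Thus $\phi$ is finite and belongs to $\Lip_1$. The chains with $x_m=x$ give $\phi(z)\le\phi(x)+|z-Tx|-|x-Tx|$. For $z=Tx$ this reads $\phi(x)-\phi(Tx)\ge|x-Tx|$, and the opposite inequality holds as $\phi\in\Lip_1$.
\end{proof}

The last lemma of this section is our lower bound for the total variation.

\begin{lemma}\label{l-bound}
Let $w\in BV(\Omega)$ have trace $h\in BV(\partial\Omega)$. If $\psi\in\Lip_1$ is constant on an open set $B$, possibly empty, then
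\[
\int\psi\dd(\partial_\tau h)\le|Dw|(\Omega\setminus B).
\]
\end{lemma}

\begin{proof}
For smooth $\eta$, the field $\nabla^\perp\eta=(-\partial_2\eta,\partial_1\eta)$ has zero divergence and $\nabla^\perp\eta\cdot\nu=-\partial_\tau\eta$. So (F1) gives
\begin{equation}\label{parts}
\int\eta\dd(\partial_\tau h)=\int_\Omega\nabla^\perp\eta\cdot\mathrm dDw.
\end{equation}
Apply this to the mollifications $\psi_\varepsilon$ of $\psi$. The claim follows as $\varepsilon\to0$, because $\psi_\varepsilon\to\psi$ uniformly, $|\nabla\psi_\varepsilon|\le1$, and $\nabla\psi_\varepsilon\to0$ at every point of $B$.
\end{proof}

\section{Existence and uniqueness for a monotone family of chords}\label{s-general}

Let $A\subset\partial\Omega$ be a Borel set with $f^+(\partial\Omega\setminus A)=0$ and let $T:A\to\partial\Omega$ be a Borel map. We consider the following conditions.

\medskip
$\bullet$ {\bf Condition (T1).} The image of $f^+$ under $T$ is $f^-$.

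\smallskip
$\bullet$ {\bf Condition (T2).} For every $x\in A$, the segment $[x,Tx]$ is a chord.

\smallskip
$\bullet$ {\bf Condition (T3).} The map $T$ is cyclically monotone.

\subsection{Construction of the solution}

For $x\in A$, let $H_x$ be the set $H_{xy}$ of (F3) with $y=Tx$.

\begin{proposition}\label{p-exist}
Assume (T1)--(T3) and let $\phi$ be given by Lemma \ref{l-rock}. For a suitable constant $c$, the function
\begin{equation}\label{formula}
u(z)=c+\int_A\one_{H_x}(z)\dd f^+(x),\qquad z\in\overline\Omega,
\end{equation}
is continuous, solves Problem \eqref{LGP} and satisfies $|Du|(\Omega)=\int\phi\dd f$.
\end{proposition}

\begin{proof}
The integrand is a Borel function of $(x,z)$. Indeed, it equals $1$ for $z\in[x,Tx]$, it is the winding number of $\partial H_x$ about $z$ for the other $z\in\Omega$, and it is determined by the cyclic order of $x,z,Tx$ for the other $z\in\partial\Omega$.

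{\it Step 1: continuity.} Fix $z\in\overline\Omega$. The function $\one_{H_x}$ on $\overline\Omega$ is continuous at $z$ unless $z\in[x,Tx]$. If $z\in\Omega$, this happens for at most two points $x$, by Lemma \ref{l-cross}. If $z\in\partial\Omega$, it happens only when $x=z$ or $Tx=z$. Since $f^\pm$ have no atoms and (T1) holds, these $x$ form an $f^+$-null set in both cases. By dominated convergence, $u$ is continuous at $z$.

{\it Step 2: boundary values.} Along $\partial\Omega$, the function $\one_{H_x}$ jumps by $+1$ at $x$ and by $-1$ at $Tx$. Therefore, for any arc $\beta=\,\arc{p\,q}$,
\[
u(q)-u(p)=\int_A\big(\one_\beta(x)-\one_\beta(Tx)\big)\dd f^+(x)=f^+(\beta)-f^-(\beta)=g(q)-g(p).
\]
So we can choose $c$ such that $u=g$ on $\partial\Omega$.

{\it Step 3: minimality.} Testing \eqref{formula} with $\operatorname{div}\xi$, where $\xi\in C^1_c(\Omega,\R^2)$ and $|\xi|\le1$, we get from Fubini's theorem and (F3) that
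\[
|Du|(\Omega)\le\int_A|x-Tx|\dd f^+(x)=\int_A\big(\phi(x)-\phi(Tx)\big)\dd f^+(x)=\int\phi\dd f.
\]
By Lemma \ref{l-bound}, $\int\phi\dd f\le|Dw|(\Omega)$ for every $w\in BV(\Omega)$ with trace $g$, including $w=u$.
\end{proof}

\subsection{Uniqueness}

The map $T$ plays no role in this subsection. We fix $\phi\in\Lip_1$ and study the functions $w$ such that
\begin{equation}\label{calib}
w\in BV(\Omega),\qquad w|_{\partial\Omega}=g,\qquad|Dw|(\Omega)=\int\phi\dd f.
\end{equation}
We set $w_t=\one_{\{w>t\}}$, $g_t=\one_{\{g>t\}}$ and $S_t=g^{-1}(t)$. Let $K_t$ be the union of all tight segments with both endpoints in $S_t$. These segments are allowed to leave $\overline\Omega$.

\begin{lemma}\label{l-level}
Let $w$ satisfy \eqref{calib}. Then almost every $t$ is \emph{regular} for $w$, in the sense that $S_t$ is finite, $w_t\in BV(\Omega)$ has trace $g_t$, and
\begin{equation}\label{level}
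|Dw_t|(\Omega)=\int\phi\dd(\partial_\tau g_t),\qquad|Dw_t|(\Omega\setminus K_t)=0.
\end{equation}
\end{lemma}

\begin{proof}
By (F2), $S_t$ is finite and $w_t\in BV(\Omega)$ for a.e.\ $t$. For such $t$, the measure $\partial_\tau g_t$ is concentrated on $S_t$. Moreover, $w_t$ has trace $g_t$ by (F1), since $|w_t-g_t(x)|\le|w-g(x)|/|t-g(x)|$ for $x\in\partial\Omega\setminus S_t$. Lemma \ref{l-bound} gives $\int\phi\dd(\partial_\tau g_t)\le|Dw_t|(\Omega)$. By Fubini's theorem and (F2), the integrals of the two sides over $t\in\R$ are $\int\phi\dd f$ and $|Dw|(\Omega)$. These are equal, so the first identity in \eqref{level} holds for a.e.\ $t$.

Let us deduce the second one, which is immediate if $S_t=\emptyset$. Otherwise, consider the $1$-Lipschitz functions
\[
\phi^-(z)=\max_{a\in S_t}\big(\phi(a)-|z-a|\big),\qquad\phi^+(z)=\min_{b\in S_t}\big(\phi(b)+|z-b|\big).
\]
We have $\phi^-\le\phi\le\phi^+$, with equalities on $S_t$. If $\phi^-(z)=\phi^+(z)$, then $\phi(a)-\phi(b)=|a-z|+|z-b|$ for some $a,b\in S_t$, so $[a,b]$ is tight and contains $z$. Hence, given $z\notin K_t$, we can choose $\lambda$ with $\phi^-(z)<\lambda<\phi^+(z)$. The function $\psi=\max\{\phi^-,\min\{\lambda,\phi^+\}\}\in\Lip_1$ equals $\phi$ on $S_t$ and equals $\lambda$ on an open disc $B$ around $z$. By Lemma \ref{l-bound},
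\[
|Dw_t|(\Omega)=\int\psi\dd(\partial_\tau g_t)\le|Dw_t|(\Omega\setminus B).
\]
Thus $Dw_t$ vanishes near every point outside $K_t$.
\end{proof}

\begin{proposition}\label{p-unique}
At most one function satisfies \eqref{calib}.
\end{proposition}

\begin{proof}
Suppose that $w$ and $\tilde w$ satisfy \eqref{calib} and that $\tilde w<w$ on a set of positive area. Then there are levels $s\ne t$, regular for both functions, which lie strictly between $\tilde w$ and $w$ on a common set of positive area. For $r\in\{s,t\}$, extend $h_r=w_r-\tilde w_r$ by zero to $\R^2$. The trace of $h_r$ vanishes, so (F1) and \eqref{level} show that $h_r$ is a.e.\ constant on each connected open subset of $\R^2\setminus K_r$.

The essential support $G$ of $h_sh_t$ is compact and nonempty. Let $p$ be a point of $G$ farthest from the origin. Take an open disc $B$ centered at $p$, so small that among the finitely many segments forming $K_s$ and $K_t$ it meets only those which contain $p$. There are two cases.

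Assume first that these segments, if any, lie on one line through $p$. The line cuts $B$ into two open half-discs. On each of them $h_sh_t$ is a.e.\ constant, and one of the two constants is nonzero since $p\in G$. So $G$ contains a diameter of $B$. One end of this diameter is farther from the origin than $p$, a contradiction.

In the remaining case, Lemma \ref{l-cross} shows that $p$ is an endpoint of each of these segments. In particular $p\in\partial\Omega$. One of our two levels, say $t$, differs from $g(p)$, and then $B\cap K_t=\emptyset$. Hence $h_t$ is a.e.\ constant in $B$. The constant is zero, because $B\setminus\overline\Omega$ is open and nonempty. This contradicts $p\in G$.
\end{proof}

We can now state the result from which the others follow.

\begin{theorem}\label{th-general}
If some map $T$ satisfies (T1)--(T3), then Problem \eqref{LGP} has exactly one solution. It is given by \eqref{formula} and is continuous in $\overline\Omega$.
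\end{theorem}

\begin{proof}
By Proposition \ref{p-exist}, $u$ is a continuous solution and every solution satisfies \eqref{calib}. Proposition \ref{p-unique} gives uniqueness.
\end{proof}

\begin{example}
Let $\Omega=(0,1)^2$ and $g(x_1,x_2)=C(x_1)$, where $C$ is the Cantor function, as in \cite[Example 3.20]{drs}. Condition (H1) below fails for this datum. Theorem \ref{th-general} still applies, with $A=(0,1)\times\{0\}$ and $T(x_1,0)=(x_1,1)$, because $|x-Tx|=1\le|x-Tx'|$ for all $x,x'\in A$.
\end{example}

\section{Necessary and sufficient conditions in the convex case}\label{s-convex}

\subsection{Admissibility conditions and their sufficiency}

We call two open arcs $\alpha^+,\alpha^-\subset\partial\Omega$ a \emph{matched pair} if $g$ is strictly increasing on $\alpha^+$, strictly decreasing on $\alpha^-$, and has the same total variation on both. The relation
\begin{equation}\label{defT}
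g(Tx)-\inf_{\alpha^-}g=g(x)-\inf_{\alpha^+}g
\end{equation}
defines an order-reversing homeomorphism $T:\alpha^+\to\alpha^-$. It preserves the variation of $g$ on subarcs, so it carries $f^+|_{\alpha^+}$ to $f^-|_{\alpha^-}$. Given countably many matched pairs whose arcs are disjoint and cover $\partial\Omega$ up to an $|f|$-null set, we let $A$ be the union of the increasing arcs. Then \eqref{defT} defines an injective Borel map $T$ on $A$, and \emph{this map satisfies (T1)}.

In these terms, the conditions of \cite[Section 3]{drs} are the following.

\medskip
$\bullet$ {\bf Condition (H1).} Up to an $|f|$-null set, $\partial\Omega$ is a disjoint union of countably many matched pairs and of maximal open arcs on which $g$ is constant. The two arcs of a pair are either at positive distance (type $\Gamma$) or have exactly one common endpoint (type $\chi$). Different pairs have disjoint convex hulls.

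\smallskip
$\bullet$ {\bf Condition (H2).} We have $]x,Tx[\,\subset\Omega$ for all $x\in A$.

\smallskip
$\bullet$ {\bf Condition (H3).} Inequality \eqref{cm} holds, and it is strict apart from the trivial case $x_1=\dots=x_m$.

\begin{theorem}\label{th-convex}
Let $\Omega$ be convex and assume (H1)--(H3). Then Problem \eqref{LGP} has exactly one solution, and it is continuous in $\overline\Omega$.
\end{theorem}

\begin{proof}
Conditions (H1), (H2), (H3) imply (T1), (T2), (T3), respectively, so Theorem \ref{th-general} applies.
\end{proof}

\subsection{Necessity}\label{s-converse}

We say that $g$ is \emph{piecewise monotone} if there is an open set $U\subset\partial\Omega$ with $|f|(\partial\Omega\setminus U)=0$ such that $g$ is strictly monotone on each component of $U$. This includes the data of \cite[Definition 3.21]{drs}.

\begin{theorem}
Let $\Omega$ be convex and $g$ be piecewise monotone. If Problem \eqref{LGP} has a solution $w$, then (H1)--(H3) hold for a suitable family of matched pairs.
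\end{theorem}

\begin{proof}
By convexity, a segment with endpoints on $\partial\Omega$ either is a chord or lies in $\partial\Omega$, and a line meeting $\Omega$ contains only two boundary points.

{\it Step 1: a potential.} By Gagliardo's theorem \cite{Gag}, $g$ is the trace of some $v\in W^{1,1}(\Omega)$. The Hahn--Banach theorem gives a field $\zeta\in L^\infty(\Omega,\R^2)$ with $|\zeta|\le1$ which annihilates the gradients of $W^{1,1}_0(\Omega)$ and satisfies
\[
\int_\Omega\zeta\cdot\nabla v=\inf_{\eta\in W_0^{1,1}(\Omega)}\int_\Omega|\nabla v-\nabla\eta|\ge|Dw|(\Omega).
\]
Since $\operatorname{div}\zeta=0$ and $\Omega$ is convex, $\zeta=\nabla^\perp\phi$ for a $1$-Lipschitz function $\phi$, which we extend to an element of $\Lip_1$. Applying \eqref{parts} to $v$ and the mollifications of $\phi$, we get $\int_\Omega\zeta\cdot\nabla v=\int\phi\dd f$. Together with Lemma \ref{l-bound}, this proves \eqref{calib}.

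{\it Step 2: a single level.} Call $t$ \emph{good} if it is regular and $S_t\subset U$. By Lemma \ref{l-level} and (F2), a.e.\ $t$ is good. For such $t$, Lemma \ref{l-cross} shows that $K_t\cap\Omega$ is a finite disjoint union of open chords. So $w_t$ jumps by one across some of them, $[a_k,b_k]$, and is locally constant elsewhere. Label the endpoints so that $\{w>t\}$ lies to the right as we go from $a_k$ to $b_k$. Then \eqref{parts} gives
\[
\partial_\tau g_t=\sum_k(\delta_{a_k}-\delta_{b_k}).
\]
By \eqref{level}, $\sum_k|a_k-b_k|=\sum_k(\phi(a_k)-\phi(b_k))$, hence $\phi(a_k)-\phi(b_k)=|a_k-b_k|$ for each $k$. If $b_k=a_l$, this would put the three boundary points $a_k,b_k,b_l$ on a line meeting $\Omega$. So no cancellation occurs among the Dirac masses. The chords $[a_k,b_k]$, which we call \emph{level chords}, therefore match the points of $S_t$ where $g$ increases bijectively with those where it decreases.

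{\it Step 3: the pairs.} Let $\alpha$ and $\beta$ be components of $U$ on which $g$ increases and decreases, respectively, and let $\alpha(t),\beta(t)$ be their points at level $t$. Set $L_t=[\alpha(t),\beta(t)]$. If $L_{t_1}$ and $L_{t_2}$ are level chords and $t\in(t_1,t_2)$ is good, then the level chord starting at $\alpha(t)$ crosses neither of them, so it ends at $\beta(t)$. Let $J$ be the interior of the convex hull of the set of good $t$ for which $L_t$ is a level chord. By continuity, $\phi(\alpha(t))-\phi(\beta(t))=|\alpha(t)-\beta(t)|$ for every $t\in J$. Each of the two arcs with endpoints $\alpha(t),\beta(t)$ contains both ends of a level chord, so neither is straight, and $L_t$ is a chord.

As $\alpha$ and $\beta$ vary, the nonempty intervals $J$ thus give countably many matched pairs $\alpha(J),\beta(J)$ with $T\alpha(t)=\beta(t)$, and (H2) holds. These arcs are disjoint, since an overlap would contain an endpoint of two level chords. They contain $S_t$ for all good $t$ with countably many exceptions, so they carry $|f|$ by (F2). Removing countably many points, we cut each $J$ into intervals $(t_1,t_2)$ with $[t_1,t_2]\subset J$. All the resulting pairs are of type $\Gamma$. The convex hull of such a pair lies in the part of $\overline\Omega$ strictly between $L_{t_1}$ and $L_{t_2}$. By the intermediate value theorem, this part is covered by the chords $L_t$ with $t_1<t<t_2$. Chords of different pairs are disjoint by Lemma \ref{l-cross}, and (H1) follows.

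{\it Step 4: condition (H3).} Let $x=\alpha(t)\in A$ and $q\in\partial\Omega\setminus\{x,Tx\}$. For a suitable $t'$ close to $t$, the endpoints of $L_{t'}$ separate $x$ from $q$ on $\partial\Omega$, so $L_{t'}$ meets $]x,q[$. These four boundary points are not collinear, hence $[x,q]$ is not tight by Lemma \ref{l-cross}. Consequently, for any non-constant sequence in $A$,
\[
\sum_{k=1}^m|x_k-Tx_k|=\sum_{k=1}^m\big(\phi(x_k)-\phi(Tx_{k+1})\big)<\sum_{k=1}^m|x_k-Tx_{k+1}|.\qedhere
\]
\end{proof}

\section{Sufficient conditions in the non-convex case}\label{s-nonconvex}

We now drop the convexity of $\Omega$ and recall the most general conditions of \cite[Section 4]{drs}.

\medskip
$\bullet$ {\bf Condition (A1).} The domain is divided into countably many disjoint sets $C_i$, $E_i$, $X_i$ with the following properties.
\begin{enumerate}
\item Each $C_i$ is convex, $\partial C_i\cap\partial\Omega$ is decomposed into arcs as in (H1), and the map $T$ defined on these arcs satisfies (H2) and (H3).
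\item Each $\partial E_i\cap\partial\Omega$ consists, up to endpoints, of one matched pair $E_i^+,E_i^-$.
\item The datum $g$ is constant on each $\partial X_i\cap\partial\Omega$.
\end{enumerate}

\medskip
As in \cite{drs}, where $T$ is a transport map from $f^+$ to $f^-$, it is understood that the decomposition accounts for the whole boundary: the arcs of all these pairs are disjoint and carry $|f|$. We define $T$ on every pair by \eqref{defT}. On $E_i^+$ it is defined in \cite{drs} by $g(Tx)=g(x)$, which presupposes $g(E_i^+)=g(E_i^-)$ and then gives the same map.

We refer to the sets $C_i$ and $E_i$ as \emph{cells}. For a cell $P$, we denote by $P^+$ the union of its increasing arcs and by $P^-$ the union of its decreasing arcs. Thus $T(P^+)=P^-$.

\medskip
$\bullet$ {\bf Condition (A2).} For each $i$ and all $x\in E_i^+$, $y\in E_i^-$, we have $]x,y[\,\subset\Omega$.

\smallskip
$\bullet$ {\bf Condition \Aw.} If $P_1,\dots,P_n$ are distinct cells and $e_k^\pm\in P_k^\pm$ are arbitrary, then
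\[
\sum_{k=1}^n|e_k^+-e_k^-|\le\sum_{k=1}^n|e_k^+-e_{k+1}^-|.
\]

Condition (A3) of \cite{drs} is the strict form of \Aw, and conditions (L1), (L2) of that paper are the case of (A1), (A3) with no sets $E_i$. All of them are therefore covered below. The only thing left to check is (T3), and this is a statement about finitely many points.

\begin{lemma}\label{l-cells}
Under (A1), (A2) and \Aw, the map $T$ is cyclically monotone.
\end{lemma}

\begin{proof}
Take distinct $x_1,\dots,x_m\in A$. By a \emph{matching} we mean a bijection from $\{x_k\}$ to $\{Tx_k\}$, regarded as a set of links $x\to y$. Its length is the sum of the distances $|x-y|$. It suffices to show that $T$ is a shortest matching.

{\it Step 1: links between cells.} Among the shortest matchings, choose one with the fewest links joining different cells. Every cell has as many points $x_k$ as points $Tx_k$, so as many links leave it as enter it. If some link joins different cells, we can therefore follow such links until a cell is repeated. We find distinct cells $P_1,\dots,P_n$, $n\ge2$, and links $e_k^+\to e_{k+1}^-$ with $e_k^\pm\in P_k^\pm$. Replace them by the links $e_k^+\to e_k^-$. By \Aw, the length does not increase, while fewer links join different cells. This contradicts our choice, so every link stays in one cell.

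{\it Step 2: links inside a cell.} In a cell $C_i$, the matching has the form $x_k\to Tx_{\sigma(k)}$ for a permutation $\sigma$. By (H3), applied to each cycle of $\sigma$, we can replace it by $T$ without increasing the length.

In a cell $E_i$, suppose that there are links $x\to y$ and $x'\to y'$ with $x<x'$ and $y<y'$. The cyclic order of these points is $x,x',y,y'$, so by (A2) and (F3) the chords $[x,y]$ and $[x',y']$ meet at some point $z$. Hence
\[
|x-y'|+|x'-y|\le|x-z|+|z-y'|+|x'-z|+|z-y|=|x-y|+|x'-y'|,
\]
and exchanging $y$ with $y'$ does not increase the length. Finitely many such exchanges sort the matching into the order-reversing one, which is $T$.
\end{proof}

\begin{theorem}\label{th-nonconvex}
Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain and $g\in C(\partial\Omega)\cap BV(\partial\Omega)$. Assume (A1), (A2) and \Aw. Then Problem \eqref{LGP} has exactly one solution. It is given by \eqref{formula} and is continuous in $\overline\Omega$.
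\end{theorem}

\begin{proof}
Condition (T1) was noted after \eqref{defT}. Condition (T2) follows from (H2) in the cells $C_i$ and from (A2) in the cells $E_i$. Condition (T3) is Lemma \ref{l-cells}. So Theorem \ref{th-general} applies.
\end{proof}

\begin{remark}
The proof uses neither the convexity of the cells $C_i$, nor the disjointness of the convex hulls in (H1), nor the strictness in (H3). It also does not pass through uniqueness of the optimal transport plan, which can fail under \Aw, see \cite[Example 4.16]{drs}. This is why the case of equality needs no separate treatment.
\end{remark}

\end{document}
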